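# Stability of vacuum nonsingular black holes and G-lumps in the whole range of masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear stability of spherically symmetric space-times with de Sitter center. The source is treated as a Lagrangian medium which stays invariant under boosts in one direction when perturbed, and which may resist transverse shear. For an arbitrary density profile we derive a pointwise condition for stability in all multipoles. A second criterion, exact apart from marginal cases, tells which geometries can be stabilized by rigidity. For the profile $\rho=\rho_0e^{-r^3/r_0^2r_g}$, one explicit equation of state makes every static region stable for every mass: the horizonless G-lump, the black hole exterior and the regular core. The least squared speed of shear waves at the center for which this is possible is exactly $15/4$. Superluminal shear waves are unavoidable for any profile. Some profiles obeying the weak energy condition are unstable for every rigidity. We also prove that the nonlocal polar operator of Dymnikova and Galaktionov has no negative eigenvalues for the exponential profile at any black hole mass.

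## 1. Introduction

A source with

$$p_r=-\rho,\qquad p_\perp=-\rho-\tfrac12 r\rho' \tag{1.1}$$

is invariant under radial boosts and can join a de Sitter center to a Schwarzschild infinity. In 1992 Dymnikova [1] gave the solution with

$$\rho=\rho_0e^{-r^3/r_1^3},\qquad r_1^3=r_0^2r_g,\qquad r_0^2=\frac{3}{8\pi\rho_0},\qquad r_g=2m. \tag{1.2}$$

It is a black hole for $m\ge m_{cr}$, and a horizonless object, called a G-lump, for $m<m_{cr}$ [2].

In 2003 Moreno and Sarbach [3] obtained sufficient conditions for stability when a source (1.1) is a nonlinear electromagnetic field; see also [4]. Their conditions require $dp_\perp/d\rho>0$, which always fails near a de Sitter center.

In 2004 Dymnikova and Galaktionov [5] found axial stability for an arbitrary profile. They reduced polar perturbations with $l\ge2$ to a Schrödinger equation with a nonlocal potential, and later turned to G-lumps [6]. Whether this equation has negative eigenvalues for (1.2) was left open in [5]. Preliminary results indicated their absence above a second critical mass $m_{cr2}>m_{cr}$, and an instability was thought possible below it.

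In 2024 De Felice and Tsujikawa [7] showed that in nonlinear electrodynamics a regular center has an angular gradient instability. In 2026 Capuano and Longo [8] extended this to dyonic solutions. In the same year Bahamonde [9] obtained de Sitter centers from a hedgehog scalar field. Axial perturbations were studied for that model in [10] and for anisotropic fluids in [11].

Here we prove stability, in both parities and all multipoles, of regions which contain the de Sitter center. The mechanism is shear rigidity, which Bucher and Spergel [12] used in cosmology to stabilize media with negative pressure. Rigidity removes the short-wave instability in an evident way. The difficulty lies in the low multipoles, where self-gravity is essential, and in the dipole, which feels no rigidity. We also answer the question of [5] within the assumptions made there.

Sect. 2 describes the background and the medium, and Sect. 3 their perturbations. Sect. 4 treats the axial case. Sect. 5 derives the polar equations and the criteria, and studies the nonlocal operator. Sect. 6 applies the results to (1.2), and Sect. 7 discusses their scope.

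## 2. Geometry with de Sitter center and its source

We set $G=c=1$ and write

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2\Omega_{AB}dx^Adx^B,\qquad f=1-\frac{8\pi}{r}\int_0^r\rho\,r^2dr. \tag{2.1}$$

We assume that $\rho$ is positive and smooth on $[0,\infty)$ and that the mass is finite. We also assume $\rho'<0$ for $r>0$, with a zero of $\rho'$ of finite order at $r=0$. Define

$$\beta=16\pi r^2(\rho+p_\perp)=r^2f''-2f+2,\qquad \kappa=\frac{dp_\perp}{d\rho},\qquad a=2-2f+rf'. \tag{2.2}$$

Then

$$\beta=-8\pi r^3\rho'>0,\qquad r\beta'=-2\kappa\beta,\qquad ra=\int_0^r\beta\,dr>0. \tag{2.3}$$

Near the center $\beta\propto r^{-2\kappa_0}$, where $\kappa_0=\kappa(0)\le-2$.

A *static region* is a maximal interval on which $f>0$. Examples are the whole of a G-lump, the exterior $r>r_+$, and the core $0<r<r_-$. The coordinate $r_*=\int dr/f$ is infinite at infinity and at any horizon, simple or multiple. It is finite at the center.

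**The medium.** We use relativistic elasticity [13] with a two-dimensional material space. Two scalars $\phi^A$ map space-time to a sphere of radius $r_1$, which is an arbitrary length for a general profile. The matrix

$$B^A{}_B=r_1^2\,g^{\mu\nu}\partial_\mu\phi^A\partial_\nu\phi^C\,\Omega_{CB}(\phi)$$

has two invariants, the density $n=\sqrt{\det B}$ and the shear $\tau={\rm tr}B/(2n)-1$. The background is $\phi^A=x^A$, with $n=r_1^2/r^2$ and $\tau=0$.

Since $\tau$ is of second order in perturbations, any Lagrangian built from these invariants is equivalent in linear theory to

$$\mathcal L=-\varepsilon(n)-\mu(n)\,\tau. \tag{2.4}$$

On the kernel of $d\phi$, a timelike two-plane, its stress-energy tensor is exactly a multiple of the metric. The vacuum property $p_r=-\rho$ thus survives any perturbation.

On the background $\rho=\varepsilon$ and $\rho+p_\perp=n\,d\varepsilon/dn$, which gives (1.1). The geometry fixes $\varepsilon$ and leaves the shear modulus $\mu$ free. We put

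$$s=\frac{\mu}{\rho+p_\perp}\ge0$$

and take $s$ smooth for $r>0$, with a finite limit $s_0$ at the center. The case $s=0$ is a fluid of strings [14]. A Lagrangian depending on ${\rm tr}B$ alone, as in [9], has $s=1$.

## 3. Equations for perturbations

Indices $i,j$ refer to the $(t,r)$ plane, with covariant derivative $\nabla_i$. For a harmonic $Y$ of degree $l\ge1$ we write $Y_A=D_AY$, and $Y_{AB}$ for the traceless part of $D_AD_BY$. Put

$$L=l(l+1),\qquad\lambda=L-2,\qquad P=r(\lambda+a)>0,\qquad b=P'=\lambda+\beta>0. \tag{3.1}$$

Let $\phi^A=x^A-\xi^A$ and $\nu=\delta n/n$. Linearizing the stress-energy tensor of (2.4) gives

$$\delta T^i{}_j=-(\rho+p_\perp)\,\nu\,\delta^i_j,\qquad 
\delta T_{iA}=-\rho\,\delta g_{iA}-(\rho+p_\perp)\,r^2\Omega_{AB}\partial_i\xi^B,$$

$$\delta T^A{}_B=\kappa(\rho+p_\perp)\,\nu\,\delta^A_B-2\mu\,e^A{}_B. \tag{3.2}$$

We use the Regge–Wheeler gauge, in which $\delta g_{AB}\propto\Omega_{AB}$. The strain $e^A{}_B$ is then the symmetric traceless part of $D^A\xi_B$ on the unit sphere. The linearized Einstein tensor of a spherical background is taken from [15]; see also Eqs. (22) and (35)–(38) of [3].

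A spherical perturbation leaves $T^i{}_j=-\varepsilon(r_1^2/r^2)\delta^i_j$, with $r$ the area radius. By Birkhoff's argument it can only change the mass constant, so $l=0$ carries no dynamics.

We call a static region *stable* if, for every $l\ge1$, it has no nontrivial mode $\propto e^{i\sigma t}$ which grows in time. Axial modes are required to have finite energy (4.3), and polar modes finite norm (5.11). We call the region *unstable* if there is an exponentially growing solution of finite norm.

## 4. Axial perturbations

Let $\delta g_{iA}=r^2k_iX_A$ and $\xi^A=\xi X^A$, where $X_A$ is the axial vector harmonic. For $l=1$ the remaining gauge freedom sets $\xi=0$. Put $v_i=k_i+\partial_i\xi$ and $W=r^4(\dot k_r-k_t')$. The $(iA)$ equations are

$$\dot W=-r^2f(\lambda k_r+\beta v_r),\qquad fW'=-r^2(\lambda k_t+\beta v_t). \tag{4.1}$$

The $(AB)$ equation and the compatibility condition for (4.1) give

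$$\nabla^i(r^2\beta v_i)=-\lambda\nabla^i(r^2k_i)=\lambda\beta s\,\xi. \tag{4.2}$$

It follows that $\dot{\mathcal E}=2\Phi'$, where

$$\mathcal E=\frac{W^2}{r^4}+\lambda r^2\Big(\frac{k_t^2}{f}+fk_r^2\Big)+\beta r^2\Big(\frac{v_t^2}{f}+fv_r^2\Big)+\lambda\beta s\xi^2, \tag{4.3}$$

$$\Phi=r^2f(\lambda k_tk_r+\beta v_tv_r)=-\dot Wk_t+r^2f\beta v_r\dot\xi .$$

For a complex mode we add the contributions of its real and imaginary parts. If it grows at the rate $\gamma>0$, then for any cutoff function $\chi$

$$\gamma\int\chi\,\mathcal E\,dr=-\int\chi'\,\Phi\,dr.$$

We now remove the cutoff. Ends with infinite $r_*$ contribute nothing, because $2|\Phi|\le f\mathcal E$.

The center contributes nothing if $\Phi/r$ is integrable there. For $l\ge2$ and $s_0>0$, the second form of $\Phi$ gives $|\Phi|\le Cr\mathcal E$. For $l=1$ we have $\Phi=f\dot WW'/(r^2\beta)$, and finite energy implies $W(0)=0$. Integrability then follows from Hardy's inequality near $r=0$,

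$$\int \frac{|W|^2}{r^4\beta}\,dr\le C\int\frac{|W'|^2}{r^2\beta}\,dr .$$

Hence $\mathcal E=0$ and the mode vanishes.

*There are no growing axial modes for any profile, provided $s_0>0$ when the region contains the center.* This proviso will follow from polar stability.

## 5. Polar perturbations

### 5.1 Linearized field equations

Take $\xi^A=\xi\,\Omega^{AB}Y_B$ and

$$ds^2=-f(1-H_0Y)dt^2+2H_1Y\,dt\,dr+\frac{1+H_2Y}{f}dr^2+r^2(1+KY)\,d\Omega^2 .$$

The amplitude of $\nu$ is $L\xi-K$. The $(tA)$, $(tr)$, $(rA)$ and $(rr)$ equations are

$$(fH_1)'-\dot H_2-\dot K=-\beta\dot\xi, \tag{5.1}$$

$$r\dot K'+\Big(1-\frac{rf'}{2f}\Big)\dot K-\dot H_2-\frac{L}{2r}H_1=0, \tag{5.2}$$

$$H_0'-K'-\frac{\dot H_1}{f}+\frac{f'}{2f}(H_0+H_2)+\frac{H_2-H_0}{r}=-\beta\xi', \tag{5.3}$$

$$-\frac{\ddot K}{f}+\Big(\frac fr+\frac{f'}2\Big)K'+\frac{2\dot H_1-fH_0'}{r}-\frac{f+rf'}{r^2}H_2+\frac{LH_0-\lambda K}{2r^2}=-\frac{\beta(L\xi-K)}{2r^2}. \tag{5.4}$$

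Define $\Sigma$ by $H_2-H_0=2\beta\Sigma$. For $l\ge2$ the traceless angular equation says $\Sigma=s\xi$. For $l=1$ that equation is absent.

The $t$ and $r$ components of $\nabla_\mu T^\mu{}_\nu=0$ hold identically. Since $D^BY_{AB}=-\frac12\lambda Y_A$, the angular component is

$$\nabla^i(r^2\beta\nabla_i\xi)=\beta\,[\kappa(L\xi-K)+b\Sigma]. \tag{5.5}$$

### 5.2 Reduction to two wave equations

We adapt the variables of [3]. For $\sigma\ne0$ define $Z$ by $P\dot Z=fH_1-r\dot K$. For a general perturbation the same steps apply to its time derivative. Put

$$\eta=\xi+Z,\quad J=\lambda Z+\beta\eta,\quad D_1=Z'+\frac JP,\quad D_2=\eta'+\frac JP,\quad F=\lambda D_1+\beta D_2. \tag{5.6}$$

Note that $(PZ)'+\beta\xi=PD_1$ and $\xi'=D_2-D_1$. Equations (5.1) and (5.2) give, in turn,

$$H_2=PD_1+rK',\qquad K=-2rfD_1-LZ. \tag{5.7}$$

Adding $r/f$ times (5.4) to (5.3) removes $H_0'$ and leaves

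$$\frac{2r^2}{f}\ddot Z+(H_0-r^2f'D_1)+\frac{2r^2f\beta\xi'+rL\beta\xi-rbK}{P}=0 .$$

By (5.7) the second term equals $-2(r^2fD_1)'+rLJ/P-2\beta\Sigma$, and the third equals $(2r^2fF+rLJ)/P$. With $S=(r^2fF+rLJ)/P$ we obtain

$$\frac{r^2}{f}\ddot Z-(r^2fD_1)'+S=\beta\Sigma. \tag{5.8}$$

In (5.5) we use $L\xi-K=L\eta+2rfD_1$ and $(r^2f\beta D_1)'=\beta[(r^2fD_1)'-2\kappa rfD_1]$. Combining the result with (5.8) gives

$$\frac{r^2}{f}\ddot\eta-\frac{(r^2f\beta D_2)'}{\beta}+S+L\kappa\eta=-\lambda\Sigma. \tag{5.9}$$

**The dipole.** For $l=1$, equation (5.9) involves $\eta$ alone, and (5.8) determines $\Sigma$. The residual gauge vector

$$\zeta^A=\psi\,\Omega^{AB}Y_B,\qquad \zeta_i=-r^2(\partial_i\psi)\,Y \tag{5.10}$$

changes $Z$ by $\psi$ and $\xi$ by $-\psi$. So $Z$ is pure gauge and $\eta$ is invariant.

**The converse.** Given a solution of (5.8)–(5.9), define the metric perturbation by the formulas above. The residual $E=\delta(G-8\pi T)$ is divergence free by (5.5). Its only possible components are $E^t_t$, $E^r_r$, $E_{rA}=eY_A$ and $E^A_B=E_\perp\delta^A_B$. Equation (5.8) gives $E^r_r=-2fe/r$.

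The $t$ divergence gives $\dot E^t_t=0$. Now $E^t_t$ is an expression in $Z,\eta$ without time derivatives, and $\dot Z,\dot\eta$ are arbitrary at one instant. Hence $E^t_t$ vanishes identically. The angular divergence gives $E_\perp=-(r^2fe)'/r^2$, and the radial one then reduces to $Pe=0$. All the field equations therefore hold.

### 5.3 The energy

For a test pair $(Z,\eta)$, that is, one which is smooth with compact support in the static region, define

$$\|\Psi\|^2=\int\frac{r^2}{f}(\lambda Z^2+\beta\eta^2)\,dr,\qquad\Psi=\big(\sqrt\lambda\,rZ,\ \sqrt\beta\,r\eta\big), \tag{5.11}$$

$$U_l=\int\big[r^2f(\lambda D_1^2+\beta D_2^2)+Q_l\big]dr,\qquad 
Q_l=\frac{LJ^2}{\lambda+a}+L\kappa\beta\eta^2+\lambda\beta s\,\xi^2. \tag{5.12}$$

For $l=1$ only the second component of $\Psi$ is kept. Varying $\int(\|\dot\Psi\|^2-U_l)\,dt$ gives $\lambda$ times (5.8) and $\beta$ times (5.9).

Using $\lambda Z'+\beta\eta'=J'-\beta'\eta$ and integrating by parts, we also have

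$$U_l=\int\Big[r^2f(\lambda Z'^2+\beta\eta'^2)+\frac rP\Big(\frac{2rfb}{P}-2f-rf'\Big)J^2+\frac{4\kappa rf\beta}{P}\,\eta J+Q_l\Big]dr. \tag{5.13}$$

At $s=0$ this reproduces Eq. (47) of [3]. The passage from (5.13) to (5.12) is a matrix instance of the $S$-deformation method [16].

By (5.13) the system is $\ddot\Psi=-\mathcal H_l\Psi$, where $\mathcal H_l=-\partial_{r_*}^2+V_l$ with a real symmetric matrix $V_l$, and $U_l=\langle\Psi,\mathcal H_l\Psi\rangle$.

**Negative energy.** Suppose $U_l<0$ for some test pair. Then every self-adjoint extension of $\mathcal H_l$ has negative spectrum. Choosing $\Psi_0$ in a compact negative part of the spectrum gives the growing solution $e^{t\sqrt{-\mathcal H_l}}\Psi_0$.

For $Z=0$ and fixed $\eta$ we have $U_l=\lambda\int\beta(s+\kappa)\eta^2dr+O(1)$ as $l\to\infty$. The region is therefore unstable unless

$$s+\kappa\ge0. \tag{5.14}$$

For $s=0$ this is the instability found in [3, 7]. At the center (5.14) requires $s_0\ge2$, which also excludes $s=1$.

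**Nonnegative energy.** Suppose $U_l\ge0$ for all $l\ge1$, so that (5.14) holds. We show that $\mathcal H_l$ is essentially self-adjoint. For a nonnegative operator it suffices to exclude real square-integrable solutions of $\mathcal H_l\Psi=-\Psi$. Any such solution obeys

$$\|\chi\Psi\|^2\le\|\chi\Psi\|^2+U_l[\chi\Psi]=\|(\partial_{r_*}\chi)\Psi\|^2 \tag{5.15}$$

for every cutoff $\chi$. The contribution to the right side from an end with infinite $r_*$ can be made arbitrarily small.

At the center, where we put $r_*=0$, (5.13) gives

$$r_*^2V_l\to{\rm diag}\big(L,\ \kappa_0(\kappa_0+1)+\lambda(s_0+\kappa_0)\big)\quad(l\ge2),\qquad r_*^2V_1\to(1-\kappa_0)(2-\kappa_0).$$

All these entries are at least 2. Hence $\partial^2_{r_*}|\Psi|\ge3|\Psi|/(4r_*^2)$ near the center, in the sense of distributions. This says that $r_*^{-3/2}|\Psi|$ is a convex function of $r_*^{-2}$. Either $|\Psi|\ge cr_*^{-1/2}$, which is not square integrable, or $\Psi=O(r_*^{3/2})$. In the latter case the center contributes nothing to (5.15), and so $\Psi=0$.

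Thus no boundary condition is needed at the center, and every mode of finite norm has real $\sigma^2\ge0$. Together with Sect. 4 this proves the following.

*A static region is stable if $U_l\ge0$ for all $l\ge1$ and all test pairs, and is unstable otherwise. In the stable case the polar energy $\|\dot\Psi\|^2+U_l$ is conserved and nonnegative.*

### 5.4 Criteria of stability

**Pointwise criterion.** Substitute $J=b\eta-\lambda\xi$ in $Q_l$. For $l\ge2$ this gives a quadratic form in $(\eta,\xi)$ with a positive $\xi^2$ coefficient and with determinant

$$\frac{\lambda L\beta}{\lambda+a}\Big\{s\,[b^2+(\lambda+a)\beta\kappa]+\lambda L\kappa\Big\}.$$

For the dipole, $Q_1=2\beta(\beta+\kappa a)\eta^2/a$. We arrive at

**Criterion I.** *A static region is stable if at each of its points*

$$\beta+\kappa a\ge0,\qquad s\,[b^2+(\lambda+a)\beta\kappa]+\lambda L\kappa\ge0\quad(l\ge2). \tag{5.16}$$

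If the inequalities are strict, $U_l$ controls $\Psi$ and $\Psi'$ in $L^2$ on compact intervals. Each polar amplitude of finite energy is then bounded there for all time.

Only points with $\kappa<0$ need checking. Suppose that $\kappa$ is nondecreasing in $r$. Then (2.3) gives $\beta(r')\le\beta(r)(r'/r)^{2|\kappa(r)|}$ for $r'<r$ at such a point. Hence $a\le\beta/(1+2|\kappa|)$ and $\beta+\kappa a>0$. Moreover

$$b^2+(\lambda+a)\beta\kappa=\lambda^2+\lambda\beta(2+\kappa)+\beta(\beta+\kappa a)>\lambda(\lambda-d),$$

where $d=\max\{0,-\beta(2+\kappa)\}$. For $d<4$ the ratio $L/(\lambda-d)$ is largest at $l=2$. Therefore, *for nondecreasing $\kappa$, a static region is stable if*

$$d<4\quad\text{and}\quad s\ge\frac{6|\kappa|}{4-d}\qquad\text{wherever }\kappa<0. \tag{5.17}$$

**Which geometries can be stabilized.** For $0\le\delta<1$ consider the scalar forms

$$R_l^\delta[y]=\int\Big\{(1-\delta)\,r^2fb\,y'^2+L\Big[\frac{rb^2}{P}+(\kappa-\delta|\kappa|)\beta\Big]y^2\Big\}\frac{dr}{P^2}. \tag{5.18}$$

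They depend on the density profile only. The shear-free choice $Z=\eta=y/P$ gives $U_l=R_l^0[y]$. For $l=1$ every perturbation has this form up to gauge.

For a general pair with $l\ge2$, put $y=PJ/b$. Then

$$\eta=\frac yP+\frac{\lambda\xi}{b},\qquad F=\frac{by'}{P}+\frac{2\kappa\beta\lambda\,\xi}{rb},\qquad\lambda D_1^2+\beta D_2^2\ge\frac{F^2}{b}.$$

Let $\delta>0$. Apply $(x+z)^2\ge(1-\delta)x^2-z^2/\delta$ to $F^2$, and $|(x+z)^2-x^2|\le\delta x^2+2z^2/\delta$ to $\eta^2$. Since $f\le1$, $4\beta\lambda\le b^3$ and $L\lambda/b^2\le3/2$, we get

$$U_l\ge R_l^\delta[y]+\int\lambda\beta\Big(s-\frac{3|\kappa|+\kappa^2}{\delta}\Big)\xi^2\,dr .$$

**Criterion II.** *If some $R_l^0$ with $l\ge1$ takes a negative value, the region is unstable for every shear modulus. If $R_1^0\ge0$, and for some $\delta>0$ we have $R_l^\delta\ge0$ for all $l\ge2$, the region is stable whenever $s\ge(3|\kappa|+\kappa^2)/\delta$.*

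**Profiles unstable for every rigidity.** The first alternative does occur. By (2.3) and integration by parts,

$$R_1^0[y]=\int\frac{\beta}{(ra)^2}\,\big(r^2fy'^2+2ryy'+y^2\big)\,dr. \tag{5.19}$$

In units $r_1=1$, add to (1.2) the term $R^{-4}h(r/R)$. Here $h$ is smooth and nonincreasing, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. The new profile satisfies all assumptions of Sect. 2, and its mass differs from $m$ by $O(1/R)$. The function $\beta$ gains a nonnegative term supported in $[R,2R]$, whose integral is a positive multiple of $1/R$.

As $R\to\infty$, on $[R/2,4R]$ we have $ra\to6m$, $f\to1$ and $1-f\ge m/(4R)$. Take

$$y=\chi(r/R)\exp\Big(-\int_R^r\frac{dr}{rf}\Big),$$

with $\chi$ supported in $(1/2,4)$ and equal to 1 on $[1,2]$. On $[R,2R]$ the bracket in (5.19) equals $-y^2(1-f)/f$, so this interval contributes at most $-cR^{-2}$ with $c>0$. On the rest of the support the bracket is bounded and $\beta$ is exponentially small. Hence $R_1^0[y]<0$ for large $R$.

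*For every mass there are profiles arbitrarily close to (1.2), with de Sitter center and obeying the weak energy condition, which are dipole unstable for every shear modulus.*

### 5.5 The nonlocal operator of Dymnikova and Galaktionov

Ref. [5] uses no shear law. It assumes instead that the perturbed metric and stress-energy tensor are diagonal in the same coordinates. The vector (5.10) with $\psi=\xi$ makes the coordinates comoving and keeps $\delta g_{iA}=0$. By (5.7), the new $\delta g_{tr}$ vanishes when

$$D_2=\Big(\frac{f'}{2f}-\frac1r\Big)\eta. \tag{5.20}$$

This condition takes the place of $\Sigma=s\xi$.

Let $l\ge2$ and $\sigma^2=-\gamma^2$ with $\gamma>0$. Eliminate $\Sigma$ from (5.8)–(5.9), and put $N=PJ$, $G=r^2fF/P$ and $q=-r\eta/P$. Then

$$N'=\frac{P^2G}{r^2f}-\frac{P^2\beta'}{r}q,\qquad q'=\Big(\frac{f'}{2f}-\frac bP\Big)q+\frac{rN}{P^3},$$

$$G'=\Big(\frac{\gamma^2r^2}{fP^2}+\frac{Lrb}{P^3}\Big)N+\frac L2\beta'q. \tag{5.21}$$

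This is exactly the system (5.55) of [5], whose variables are

$$z_1=\frac{rG}{\sqrt f}+\frac{r^2(2f-rf')N}{2P^2\sqrt f},\qquad z_2=-\frac{Pq}{\sqrt f},\qquad z_3=\frac{N}{2P\sqrt f}.$$

The wave function of [5] is $w=rN/(2P)$. An eigenfunction satisfies $z_2\to0$ and $e^{-\gamma r_*}w\to C$ at the horizon, and decays at infinity. We show that none exists if

$$\kappa\ge0\quad\text{and}\quad\beta\le12\qquad\text{for }r>r_+. \tag{5.22}$$

**Auxiliary functions.** Introduce

$$I=\int_{r_+}^r\frac{rN}{P^3}dr,\qquad\Gamma=G-LbI,\qquad\Theta=2I-q,\qquad\Xi=\frac{rfN}{P^2}-f'PI+fbq .$$

From (5.21),

$$\Gamma'=\frac{\gamma^2r^2N}{fP^2}-\frac L2\beta'\Theta,\qquad\Theta'=\frac{f'}{2f}\Theta+\frac{\Xi}{fP}, \tag{5.23}$$

$$\Xi'=\Big(\frac1r-\frac bP\Big)\frac{rfN}{P^2}+\frac Gr-(f''P+f'b)I+\Big(\frac{3f'}2-\frac{fb}{P}\Big)bq .$$

In the last line we express $N,G,q$ through $\Xi,\Gamma,\Theta,I$ and use $r^2f''=b-L+2f$. With $\Delta=3rf'-2f$ the result is

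$$\frac{r^2}{P}\Big(\frac{P\,\Xi}{r}\Big)'=\Gamma+(\lambda+a)^2I-\tfrac12b\Delta\,\Theta. \tag{5.24}$$

Since $rf'=1-f-8\pi r^2\rho\le1$, we have $a\ge\Delta$. Wherever $\Delta>0$, the bounds $\lambda\ge4$ and $\beta\le12$ give

$$(\lambda+a)^2-b\Delta\ge\lambda^2+\lambda\Delta+\Delta^2-12\Delta\ge(\Delta-4)^2\ge0. \tag{5.25}$$

**Behavior at the horizon.** Near $r_+$ the system (5.21) has the form

$$\partial_{r_*}^2w=\gamma^2w+O(f)\,w+O(f^{3/2})\,z_2,\qquad\partial_{r_*}z_2=-2\sqrt f\,w/P .$$

The integral $\int f\,dr_*$ converges at both simple and double horizons. The corresponding Volterra equation and Gronwall's lemma show that $C=0$ gives the zero solution. For $C\neq0$ they give $\partial_{r_*}w/w\to\gamma$.

We normalize $C=1$, so the solution is real. Write $f'_+=f'(r_+)\ge0$ and $N_0=rfN/P^3$. Then l'Hôpital's rule gives

$$I\simeq\frac{N_0}{\gamma+f_+'},\qquad q\simeq\frac{N_0}{\gamma+f'_+/2},\qquad\Gamma\simeq\frac{\gamma r^2N}{P^2},\qquad\Xi\simeq\frac{\gamma PN_0}{\gamma+f'_+}.$$

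Thus $N$, $\Gamma$, $\Theta$ and $\Xi$ are all positive just outside the horizon.

**Continuation to infinity.** As long as these four functions stay positive, so do $I$, $G$ and $q$. In particular $\Theta<2I$. Also $\beta'\le0$ by (5.22). Equations (5.21) and (5.23)–(5.25) then show that $N$, $\Gamma$, $\Theta/\sqrt f$ and $P\Xi/r$ increase. None of them can reach zero.

So $N$ is positive and increasing on the whole exterior. Since $a$ is bounded, $w=N/[2(\lambda+a)]$ does not decay.

**Criterion III.** *Under (5.22), the nonlocal operator (5.72) of [5] has no negative eigenvalue for any $l\ge2$, whether the horizon is simple or double.*

## 6. The exponential density profile

Put $u=r^3/r_1^3$. The whole family (1.2) comes from the single function $\varepsilon(n)=\rho_0\exp(-n^{-3/2})$, and the mass is set by the size $r_1$ of the material sphere. We have

$$f=1-\frac{r_g}{r_1}\,\frac{1-e^{-u}}{u^{1/3}},\qquad\kappa=\frac{3u-5}{2},\qquad\beta=(1-f)\,\frac{9u^2}{e^u-1}. \tag{6.1}$$

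Since $e^u-1\ge\max(u,u^2)$, in every static region and for every mass

$$\beta\le9\min(u,1). \tag{6.2}$$

**Stability for all masses.** The function $\kappa$ increases, so (5.17) applies. We have $d\le\frac92u(1-3u)\le\frac38$ for $u\le1/3$, and $d=0$ beyond. Hence (5.17) holds if $s\ge s_*$, where

$$s_*(u)=\begin{cases}\dfrac{15-9u}{4-\frac92u(1-3u)},&0\le u\le\frac13,\\[3mm]\dfrac{15-9u}{4},&\frac13\le u\le\frac53,\\[2mm]0,&u\ge\frac53.\end{cases} \tag{6.3}$$

Here $s_*(0)=15/4$. Also $s_*<4$ everywhere; on the first interval this is the inequality $1-9u+54u^2>0$.

*For $s\ge s_*$, and in particular for $\mu=4(\rho+p_\perp)$, every G-lump, every black hole exterior and every regular core of the family (1.2) is stable in all multipoles. The extreme black hole is included.*

**The central value is optimal.** Let $s$ be a fixed function of $n$, and hence of $u$, with $s_0<15/4$. As $m\to\infty$ the ratio $r_g/r_1$ diverges. By (6.1) the largest value of $u$ in the core tends to zero, and by (6.2) so does that of $\beta$. For $l=2$, $Z=0$ and $\eta=1$, (5.12) gives

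$$U_2=\int_0^{r_-}\beta\,[6\kappa+4s+O(\beta)]\,dr=[4s_0-15+o(1)]\int_0^{r_-}\beta\,dr<0 .$$

Cutting $\eta$ off near the ends changes $U_2$ arbitrarily little. Indeed, $\int r^2\beta(\partial_{r_*}\eta)^2dr_*$ can be made small at the center because $r^2\beta\propto r^7$, and at $r_-$ because $r_*$ is infinite there. So $U_2<0$ for a test pair.

*If $s_0<15/4$, the cores of all sufficiently massive black holes are unstable.*

**The question of Ref. [5].** At the event horizon $rf'=1-3u/(e^u-1)\ge0$, that is, $e^u\ge1+3u$. Since $e^{5/3}<6$, convexity of $e^u$ forces $u>5/3$. Hence $\kappa>0$ in the whole exterior, and together with (6.2) this gives (5.22).

*For the profile (1.2) the operator of [5] has no negative eigenvalues at any $m\ge m_{cr}$.* In particular, none appears when the mass falls below $m_{cr2}$.

**Other profiles.** The value $s=4$ also stabilizes all static regions of the Bardeen and Hayward metrics [17], at every mass.

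For Bardeen, $\rho\propto(1+r^2/r_1^2)^{-5/2}$. Here $\kappa$ increases from $-2$, so $d=0$ and $s\ge3$ suffices.

For Hayward, $\rho\propto(1+u)^{-2}$. Here $\kappa=-\frac52+\frac{9u}{2(1+u)}$ increases, and $\beta\le18u$ wherever $f>0$. For $u\le1/8$ we get $d\le9u(1-8u)$ and $6|\kappa|\le15-24u$. Therefore

$$6|\kappa|+4d\le15+12u-288u^2<16,$$

which is (5.17) with $s=4$. For $u>1/8$ we have $\kappa>-2$, and $s\ge3$ suffices.

## 7. Discussion

Polar stability of a geometry with de Sitter center depends on both the profile and the shear response of the source. The forms (5.18) separate the two questions. Some profiles obeying the weak energy condition cannot be stabilized within the class (2.4), so the axial result of [5] for arbitrary profiles has no polar counterpart there. The exponential, Bardeen and Hayward profiles can be stabilized for all masses. This includes G-lumps arbitrarily close to the extreme black hole.

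The two matter waves have squared angular speeds $s$ and $s+\kappa$. For (1.2) with $s=4$ these are $4$ and $3(1+u)/2$. Both are positive at all radii, so the gradient instability of [7, 8] is absent. The price is superluminal propagation, which (5.14) shows to be unavoidable near the center. As in [9], the fields $\phi^A$ are undefined at $r=0$, although the stress-energy tensor is regular there.

All our statements are linear and concern one static region at a time. They do not address the blueshift of infalling radiation at the Cauchy horizon, or power-law growth of derivatives along a double horizon.

Two questions remain open. We have not determined the least rigidity needed at a given mass. Also, the operator of [5] is not self-adjoint in general. Criterion III settles the problem of negative eigenvalues posed there, but does not exclude non-real $\sigma^2$ for that operator. For the medium (2.4), the stability results exclude all growing modes.

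## References

[1] I. Dymnikova, Gen. Rel. Grav. **24**, 235 (1992).

[2] I. Dymnikova, Int. J. Mod. Phys. D **5**, 529 (1996); Class. Quantum Grav. **19**, 725 (2002).

[3] C. Moreno and O. Sarbach, Phys. Rev. D **67**, 024028 (2003), gr-qc/0208090.

[4] K. Nomura, D. Yoshida and J. Soda, Phys. Rev. D **101**, 124026 (2020).

[5] I. Dymnikova and E. Galaktionov, *Stability of a vacuum nonsingular black hole*, gr-qc/0409049.

[6] I. Dymnikova and E. Galaktionov, Phys. Lett. B **645**, 358 (2007).

[7] A. De Felice and S. Tsujikawa, *Instability of nonsingular black holes in nonlinear electrodynamics*, arXiv:2410.00314.

[8] L. Capuano and A. Longo, *The price of regularity: core gradient instability in nonsingular dyonic black holes*, arXiv:2610.08909.

[9] S. Bahamonde, *Geometrically regular black holes with hedgehog scalar hair*, arXiv:2604.15758.

[10] G. G. L. Nashed, *Odd-parity perturbations of geometrically regular black holes with hedgehog scalar hair*, arXiv:2609.00016.

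[11] M. Cadoni, L. Orlando and M. Piva, *Quasi-normal modes of regular black holes with a de Sitter core: axial perturbations and extremal limit*, arXiv:2612.06419.

[12] M. Bucher and D. N. Spergel, Phys. Rev. D **60**, 043505 (1999).

[13] B. Carter and H. Quintana, Proc. R. Soc. Lond. A **331**, 57 (1972).

[14] P. S. Letelier, Nuovo Cimento B **63**, 519 (1981).

[15] U. H. Gerlach and U. K. Sengupta, Phys. Rev. D **19**, 2268 (1979).

[16] A. Ishibashi and H. Kodama, Prog. Theor. Phys. **110**, 901 (2003).

[17] J. M. Bardeen, in *Proceedings of GR5* (Tbilisi, 1968); S. A. Hayward, Phys. Rev. Lett. **96**, 031103 (2006).
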